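\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\PI}{$\mathrm{P_I}$}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Uniform connection formulas for the first Painlev\'e transcendent between poles and negative infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution of the first Painlev\'e equation (\PI) is determined by the location $p$ of a pole and the free coefficient $H$ of its Laurent series there. Long, Li and Wang found the leading asymptotics of its Stokes multipliers for real $p$ and large real $H$. We determine these multipliers for all $(p,H)\in\CC^2$. A closed formula in elliptic integrals and Gamma functions holds uniformly as $(p,H)\to\infty$ in every complex direction, also when turning points coalesce, and we find the optimal order of its error. This formula is the first step of an explicit iteration whose $n$-th step gives the logarithms of two generating multipliers with error at most $8(11/12)^n$, for every $(p,H)$, large or not. For real parameters we deduce an exact criterion for the three types of behavior at negative infinity, and an exact equation of the separatrix curves. The proof combines the WKB method, a contraction estimate for thermodynamic Bethe ansatz equations on shifted contours, and a continuity argument in $(p,H)$.
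\end{abstract}

\textbf{MSC classification (2020):} 34M40, 34M55, 34M60, 45G15

\section{Introduction}

The Painlev\'e transcendents serve nonlinear problems much as the classical special functions serve linear ones. Their behavior near a given point is largely understood. It is harder to say how the parameters that describe one solution at two different points are related. For the first equation
\begin{equation}\label{PI}
\frac{d^2y}{dt^2}=6y^2+t,
\end{equation}
questions of this kind are among the open problems listed by Clarkson \cite{Clarkson}. This paper treats the case in which one of the points is a pole.

\subsection{The local behaviors of \texorpdfstring{\PI}{PI}}

For each $(p,H)\in\CC^2$ there is exactly one solution $y(t;p,H)$ with Laurent series
\[
y(t)=\frac1{(t-p)^2}-\frac p{10}(t-p)^2-\frac16(t-p)^3+H(t-p)^4+\cdots .
\]
Its behavior at infinity is governed by five Stokes multipliers $s_k$, $k\in\ZZ/5\ZZ$; see \cite{KK}. By a theorem of Kapaev \cite{Kapaev}, a real solution behaves in one of three ways as $t\to-\infty$.
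\begin{enumerate}
\item[(A)] If $\Im s_0>0$, it oscillates about $-\sqrt{-t/6}$.
\item[(B)] If $\Im s_0=0$, it is a separatrix, asymptotic to $\sqrt{-t/6}$.
\item[(C)] If $\Im s_0<0$, it has infinitely many negative poles.
\end{enumerate}
The parameters in the asymptotic formulas are explicit functions of $s_2$ for Types (A) and (C), and the parameter for Type (B) is $h=s_1-s_4$. These formulas are reproduced in \cite[Section 1.1]{LLW}.

\subsection{The connection problem}

To connect a pole with negative infinity one must therefore compute $s_k$ from $(p,H)$. Long, Li and Wang \cite[Theorems 2.2 and 2.11]{LLW} obtained the leading terms for real $p$ as $H\to\pm\infty$, and with them an asymptotic classification of the real solutions. They left open the classification for finite parameters, the exact equation of the separatrix curves, and the complex problem \cite[Section 5]{LLW}. Long, Jiang and Li \cite{LJL} later obtained expansions to all orders along the curve that carries the poles of the real tritronqu\'ee solution. WKB asymptotics for complex parameters with separated turning points are in \cite{Mas1,BM}. The topology of the real curves $s_0=0$, which form the real spectral locus of the $PT$-symmetric cubic oscillator, was determined by Eremenko and Gabrielov \cite{EG}.

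We remove the restrictions on $(p,H)$. Theorem~\ref{thm:gamma} is an asymptotic formula that is uniform on all of $\CC^2$, with an error bound of optimal order. Theorem~\ref{thm:exact} corrects it to any prescribed accuracy, in a number of steps that does not depend on $(p,H)$. Corollary~\ref{cor:real} classifies all real solutions.

The integral equations that we iterate are not new. They are the thermodynamic Bethe ansatz (TBA) equations proposed by Gaiotto \cite{Gaiotto}, following Gaiotto, Moore and Neitzke \cite{GMN}, and derived for polynomial potentials by Ito, Mari\~no and Shu \cite{IMS}. The case $p=0$ goes back to Dorey and Tateo \cite{DT}, and Masoero \cite{Mas2} introduced a different, deformed TBA for the cubic oscillator. Dumas and Neitzke \cite{DN} state as a conjecture, and test numerically, that such equations compute the Stokes data. On the rigorous side, Bridgeland and Masoero \cite{BM} showed that the Stokes data give a meromorphic solution of the associated Riemann--Hilbert problem. Contraction arguments were given in \cite[Appendix C]{GMN} for large periods, and by Hilfiker and Runkel \cite{HR} for real TBA systems. Shifted contours with complex masses are a device familiar from \cite{AMSV}. What we add is a contraction estimate that is uniform in all complex parameters, the proof that its fixed point always gives the Stokes multipliers, and the sharp error bounds.

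\subsection{Monodromy theory at a pole}

The multipliers of $y(t;p,H)$ are those of the equation
\begin{equation}\label{ode}
\psi''=Q(\lambda)\psi,\qquad Q(\lambda)=4\lambda^3+2p\lambda-28H;
\end{equation}
see \cite{Mas1} and \cite[Section 1.3]{LLW}, whose normalization we follow. Put $S(\lambda)=\frac45\lambda^{5/2}+p\lambda^{1/2}$. For $k\in\ZZ$, let $\psi_k$ be the solution with
\[
\psi_k\sim\lambda^{-3/4}\exp\bigl(-(-1)^kS(\lambda)\bigr),\qquad \lambda\to\infty,\quad |\arg\lambda-2\pi k/5|<3\pi/5 .
\]
Then $\psi_{k+1}=\psi_{k-1}+s_k\psi_k$. It is convenient to work with
\[
T_k(p,H)=i\,s_k(p,H).
\]
These functions are entire and have period $5$ in $k$. With $\omega=e^{2\pi i/5}$ they satisfy \cite{Sibuya}
\begin{equation}\label{sym}
T_{k-2}T_{k+2}=1+T_k,\qquad T_{k+1}(\omega^2p,\omega^3H)=T_k(p,H),\qquad T_k(0,0)=\varphi,
\end{equation}
where $\varphi=(1+\sqrt5)/2$. For real $(p,H)$ we have $T_{-k}=\overline{T_k}$, so that $\Im s_0=-T_0$.

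Section~\ref{sec:main} states the results and derives the real classification. The two theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:disc} lists what remains open. Two lemmas are proved in the appendices. Throughout, $C$ denotes positive absolute constants.

\section{Main results}\label{sec:main}

Give $\CC$ the flat metric $|Q|^{1/2}|d\lambda|$. An arc is \emph{straight of phase $\beta$} if $e^{i\beta}Q^{1/2}d\lambda$ is real along it; the phase is defined modulo $\pi$. A \emph{saddle connection} is a straight arc that joins two zeros of $Q$ and meets no other zero. A \emph{line} is a straight arc that avoids the zeros and tends to infinity at both ends. A line has \emph{index} $k\in\ZZ/5\ZZ$ for the phase $\beta\in\RR$ if its ends have the asymptotic directions
\[
\arg\lambda=\tfrac25\bigl((k\pm1)\pi-\beta\bigr)\pmod{2\pi}.
\]

Call $(p,H)$ \emph{regular} if the zeros of $Q$ are simple and no two saddle connections have the same phase. At a regular point, let $N$ be the number of saddle connections and put $\sigma=(-1)^{N+1}$. List all their real phases as
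\[
\cdots<\beta_{-1}<\beta_0\le0<\beta_1<\cdots,\qquad \beta_{j+N}=\beta_j+\pi .
\]
Let $e_j$ be the saddle connection of phase $\beta_j$, let $m_j$ be twice its length, and put
\[
Z_j=m_je^{-i\beta_j}=\pm2\int_{e_j}Q^{1/2}\,d\lambda .
\]
The $Z_j$ are complete elliptic integrals. The next lemma collects the geometry that we need; the two cases $N=2,3$ are the two chambers of \cite{BQS}. A proof is given in Appendix~\ref{app:geom}.

\begin{lemma}\label{lem:geom}
The regular points form an open dense subset of $\CC^2$. At such a point the following hold.
\begin{enumerate}
\item[(i)] Either $N=2$, or $N=3$ and the saddle connections bound a Euclidean triangle. The number $\max_jm_j$ is comparable to $|p|^{5/4}+|H|^{5/6}$, with absolute constants.
\item[(ii)] For each $\beta\in(\beta_{j-1},\beta_{j+1})$ there are lines of phase $\beta$ that separate $e_j$ from the third zero. All of them have the same index $k_j$, independent of $\beta$, and $k_j=k_0+2\sigma j$.
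\item[(iii)] The point can be joined within the regular set to $(-1,0)$ if $N=2$, and to $(0,1)$ if $N=3$.
\end{enumerate}
\end{lemma}

We call $(N,k_0,(m_j),(\beta_j))$ the \emph{data} of a regular point. The data of any other point are, by definition, any limit of the data along a sequence of regular points tending to it. For such data $m_j\ge0$, the $\beta_j$ are nondecreasing, and $\beta_0\le0\le\beta_1$. Put
\begin{equation}\label{eps}
m=\min_jm_j,\qquad M=\max_jm_j,\qquad
\varepsilon=\frac1M\log\Bigl(1+\frac{M}{1+m}\Bigr)=\int_0^{1/(1+m)}\frac{dt}{1+Mt},
\end{equation}
with $\varepsilon=1$ if $M=0$. Then $\varepsilon\le M^{-1}\log(1+M)$ always, and $\varepsilon=O(1/M)$ if $m$ is comparable to $M$.

By \eqref{sym}, the two values $T=T_{k_0}$ and $T'=T_{k_1}$ determine the other three as soon as they are nonzero:
\begin{equation}\label{others}
T_{k_2}=\frac{1+T'}{T},\qquad T_{k_3}=\frac{1+T+T'}{TT'},\qquad T_{k_4}=\frac{1+T}{T'} .
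\end{equation}

\paragraph{$\bullet$ The uniform asymptotic formula.} For $\Re z\ge0$ let
\[
\cG(z)=\frac{\sqrt{2\pi}\,z^ze^{-z}}{\Gamma(z+\frac12)} .
\]
Thus $\cG(0)=\sqrt2$, and $\log\cG(z)=O(1/(1+|z|))$.

\begin{theorem}\label{thm:gamma}
For every $(p,H)\in\CC^2$ and $j=0,1$,
\begin{equation}\label{gamma}
s_{k_j}=-i\,e^{\sigma Z_j+R_j}\prod_{l=j+1}^{j+N-1}\cG\Bigl(\frac{iZ_l}{2\pi}\Bigr),\qquad |R_j|\le\min\{8,\,C\varepsilon\}.
\end{equation}
The order $\varepsilon$ is optimal. If $Q$ has three distinct real zeros and $m_1\le m_0$, then $k_0=0$, the remainder $R_0$ is real, and $R_0\ge\varepsilon/C$.
\end{theorem}

\begin{remark}
Take $H=-\xi^{6/5}/7$ and $p=2a\xi^{4/5}$ with $a<-3/2^{2/3}$, so that $Q$ has three real zeros. In the notation of \cite{LLW} we have $m_0=2\xi I_E$ and $m_1=\pi\xi\kappa^2$, and the main term of \eqref{gamma} for $s_0$ is that of \cite[Theorem 2.2(i)]{LLW}. The relative error is stated there as $O(\xi^{-1})$, uniformly in $a$. Theorem~\ref{thm:gamma} shows that a logarithm is needed near coalescence: when $\xi\kappa^2$ stays bounded, the error is exactly of order $\xi^{-1}\log\xi$. For $H=\xi^{6/5}/7\to+\infty$, the error bound in \cite[Theorem 2.11]{LLW} is $O(\xi^{-1/2})$, whereas \eqref{gamma} has error $O(\xi^{-1}\log\xi)$ for all $p$, and $O(\xi^{-1})$ away from coalescence.
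\end{remark}

\paragraph{$\bullet$ The exact formula.} Let $\Lambda(\zeta)=\log(1+e^{-\zeta})$, with the principal logarithm, and
\[
\cC_\beta F(\theta)=\frac1{2\pi i}\int_{\RR+i\beta}\frac{F(\theta')\,d\theta'}{\sinh(\theta-\theta')},\qquad \beta-\pi<\Im\theta<\beta .
\]
If $F$ is bounded and holomorphic in a strip about $\RR+i\beta$, we continue $\cC_\beta F$ analytically by moving the contour in that strip. Starting from $w_j^{(0)}=0$, define for $j\in\ZZ$
\begin{equation}\label{iter}
L_j^{(n)}(\theta)=\Lambda\bigl(Z_je^\theta+\sigma w_j^{(n)}(\theta)\bigr),\qquad
w_j^{(n+1)}=\sum_{l=j+1}^{j+N-1}\cC_{\beta_l}L_l^{(n)} .
\end{equation}
Since $L^{(n)}_{j+N}(\theta+i\pi)=L^{(n)}_j(\theta)$, this is a recursion for two or three functions.

\begin{theorem}\label{thm:exact}
Let $(p,H)\in\CC^2$. Each $L_j^{(n)}$ is bounded and holomorphic for $|\Im\theta-\beta_j|<\pi/24$, so the recursion is well defined. On the strip $\beta_{j-1}\le\Im\theta\le\beta_{j+1}$ the functions $w_j^{(n)}$ converge uniformly to a function $w_j$, and
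\begin{equation}\label{exact}
T_{k_j}\bigl(e^{4\theta/5}p,e^{6\theta/5}H\bigr)=\exp\bigl(\sigma Z_je^\theta+w_j(\theta)\bigr).
\end{equation}
In particular, for $j=0,1$ and every $n\ge1$,
\begin{equation}\label{rate}
s_{k_j}=-i\exp\bigl(\sigma Z_j+w_j(0)\bigr),\qquad
\bigl|w_j(0)-w_j^{(n)}(0)\bigr|\le\Bigl(\frac{11}{12}\Bigr)^n\min\{8,\,C\varepsilon\}.
\end{equation}
\end{theorem}

\paragraph{$\bullet$ Real solutions.} If $p,H$ are real, $H<0$, and $Q$ has nonreal zeros, then its zeros are $\eta_0<0$ and $\eta_\pm$, with $\Re\eta_\pm>0$ and $\Im\eta_+>0$. In this case put
\[
\cZ=2\int_{\eta_0}^{\eta_+}Q^{1/2}\,d\lambda,
\]
along the Euclidean segment, with the branch continued from the positive one on $(\eta_0,\infty)$.

\begin{corollary}\label{cor:real}
Let $p,H$ be real. If $H\ge0$, or if all zeros of $Q$ are real, then $y(t;p,H)$ is of Type (C). Otherwise there is $j\in\{0,1\}$ with $k_j=-1$ and $\sigma Z_j=\cZ$. Define real numbers $U,V$ by $U+iV=\cZ+w_j(0)$. Then the solution is of Type (A), (B) or (C) according as
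\begin{equation}\label{criterion}
1+2e^U\cos V\quad\text{is negative, zero or positive.}
\end{equation}
The parameters at negative infinity are given by
\[
s_2=-i\,e^{-U+iV}\bigl(1+e^{U+iV}\bigr),\qquad\text{and}\qquad h=\tan V\quad\text{for Type (B)}.
\]
Uniformly in $(p,H)$,
\begin{equation}\label{UV}
U=\Re\cZ+\log\cG(\Im\cZ/\pi)+O(\varepsilon),\qquad V=\Im\cZ+O(\varepsilon).
\end{equation}
\end{corollary}

Thus the exact equation of the separatrix curves is $U=-\log(-2\cos V)$. In the $(U,V)$ plane it describes one finger for each odd multiple of $\pi$, with its tip at $U=-\log2$. The asymptotic curves of \cite{LLW} stop short of the tips, at $\Re\cZ=0$.

\begin{proof}
The case $H\ge0$ is contained in Lemma~\ref{lem:green} below. If the zeros are real and distinct, then $N=2$, $\beta_j=j\pi/2$, and $e_0$ is the left one of the two intervals between them. Complex conjugation fixes $e_0$ and reverses indices, so $k_0=0$. By Theorem~\ref{thm:exact}, $T_0\neq0$ on the connected set where all zeros are real, multiple zeros being limits of this case. As $T_0$ is real and $T_0(0,0)>0$, the type is (C).

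In the remaining case let $e_\pm$ be the geodesic from $\eta_0$ to $\eta_\pm$. Both are saddle connections, because $\eta_+$ and $\eta_-$ are equally far from $\eta_0$. They lie in the Euclidean convex hull of the zeros (Appendix~\ref{app:geom}), and they meet the geodesic ray $[\eta_0,\infty)$ only at $\eta_0$. So $e_+$ leaves this ray at a Euclidean angle in $(0,\pi/2)$, that is, at a flat angle $\gamma\in(0,3\pi/4)$, and $\arg\cZ=\gamma$. The phase of $e_\pm$ is $\mp\gamma$, and the flat angle between $e_+$ and $e_-$ is $2\gamma$.

If $\gamma<\pi/2$, then $N=3$, $(\beta_0,\beta_1,\beta_2)=(-\gamma,\gamma,\pi/2)$, and $e_+=e_0$. If $\gamma>\pi/2$, then $N=2$, $(\beta_0,\beta_1)=(\gamma-\pi,\pi-\gamma)$, and $e_+=e_1$. In both cases $\sigma Z_j=\cZ$ for the $j\in\{0,1\}$ with $e_j=e_+$. A line of phase $0$ running just below $(\eta_0,\infty)$ separates $e_+$ from $\eta_-$. It has one end in the direction $0$, with $\eta_-$ on the lower side, so its index is $k_j=-1$. The case $\gamma=\pi/2$ is a limit of these two, since $\Re\cZ,\Im\cZ$ are local coordinates (Appendix~\ref{app:geom}).

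Hence $T_{-1}=e^{U+iV}$ and $T_1=e^{U-iV}$. By \eqref{sym}, $T_2=(1+T_{-1})/T_1$ and
\[
T_0=|T_2|^2-1=e^{-2U}\bigl(1+2e^U\cos V\bigr).
\]
This gives \eqref{criterion} and $s_2$. Moreover $h=-2e^U\sin V$, which equals $\tan V$ when $T_0=0$.

Finally apply \eqref{gamma}. The product is $\cG(i\overline{\cZ}/2\pi)\,\cG(\Im\cZ/\pi)$ if $N=3$, and $\cG(i\overline{\cZ}/2\pi)$ if $N=2$. We have $|\cZ|\ge M/2$, and $\Im\cZ\ge M/\sqrt2$ if $N=2$. Since $\varepsilon\ge1/(1+2M)$, formula \eqref{UV} follows.
\end{proof}

\section{Uniform estimates and proof of the theorems}\label{sec:proof}

The argument has two steps. First we show that the iteration converges, with no reference to \eqref{ode}. Then we identify its limit with the Stokes multipliers at two symmetric points, and carry the identity to all other points by continuity.

\subsection{Convergence of the iteration}

Put $c=\frac12\log\frac{12}5=0.43773\ldots$ and $r=\frac12\log\frac{15}4=0.66087\ldots$, and let
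\begin{align*}
\Omega&=\{\zeta:\ \Re\zeta\ge-0.6,\ \ \Re\zeta\ge|\Im\zeta|-0.86\},\\
\Omega'&=\{\zeta:\ \Re\zeta\ge-1.05,\ \ \Re\zeta\ge|\Im\zeta|-1.67\}.
\end{align*}
Both sets are convex and contain $0$. Both are stable under adding a number of argument in $[-\pi/4,\pi/4]$. Write $D(a,\varrho)$ for a closed disc. The minima of $\Re\zeta$ and $\Re\zeta-|\Im\zeta|$ on $D(a,\varrho)$, $a\in\RR$, are $a-\varrho$ and $a-\sqrt2\varrho$. Therefore
\begin{equation}\label{discs}
D(c,\tfrac{11}8r)\cup D(-\tfrac c2,0.54r)\subset\operatorname{int}\Omega,\qquad
D(c,\tfrac94r)\cup D(-\tfrac c2,\tfrac98r)\subset\Omega' .
\end{equation}
The following elementary lemma is proved in Appendix~\ref{app:ineq}.

\begin{lemma}\label{lem:Lambda}
The function $\Lambda$ is holomorphic near $\Omega'$, and on $\Omega'$
\[
|\Lambda'(\zeta)|\le\min\{1,2e^{-\Re\zeta}\},\qquad |\Lambda(\zeta)|\le2e^{-\Re\zeta}.
\]
On $\Omega$ we have $|\Lambda-c|\le r$ and $|\Lambda'|\le2/3$.
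\end{lemma}

At a point $\theta$ with $\alpha=\beta-\Im\theta\in(0,\pi)$, the operator $\cC_\beta$ is convolution in the real part with
\[
K_\alpha(x)=\frac1{2\pi i\sinh(x-i\alpha)} .
\]
We have $\Re K_\alpha>0$, and $\int K_\alpha=\frac12$ by a shift to $\alpha=\pi/2$. Gauss's formula for the arithmetic--geometric mean gives
\[
\|K_\alpha\|_1=\frac1{2\pi}\int_\RR\frac{dx}{(\sinh^2x+\sin^2\alpha)^{1/2}}=\frac1{2\operatorname{AGM}(1,\sin\alpha)} .
\]
Since $\operatorname{AGM}(1,a)^2\ge\sqrt a\,(1+a)/2$, we obtain
\begin{equation}\label{norms}
\|K_\alpha\|_1\le0.54,\ \ \tfrac{11}{16},\ \ \tfrac98\qquad\text{when}\qquad
\sin\alpha\ge\sin\tfrac\pi3,\ \ \sin\tfrac\pi6,\ \ \sin\tfrac\pi{24},
\end{equation}
respectively.

The phases $\beta_j$ may collide, and $\|K_\alpha\|_1\to\infty$ as $\alpha\to0$. We therefore work on the contours $\RR+ib_j$, where
\[
b_j=\tfrac16(\beta_{j-1}+4\beta_j+\beta_{j+1}).
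\]
Let $\delta_j=\beta_{j+1}-\beta_j\in[0,\pi]$. Then $b_j-\beta_j=(\delta_j-\delta_{j-1})/6$. The gap $b_{j+1}-b_j$ equals $(\pi+\delta_j)/3$ if $N=2$ and $(\pi+3\delta_j)/6$ if $N=3$. Hence $b_{j+N}=b_j+\pi$, $|b_j-\beta_j|\le\pi/6$, and for $j<l<j+N$
\begin{equation}\label{gaps}
b_l-b_j\in[\tfrac\pi3,\tfrac{2\pi}3]\quad(N=2),\qquad b_l-b_j\in[\tfrac\pi6,\tfrac{5\pi}6]\quad(N=3).
\end{equation}
We use three horizontal strips:
\[
B_j=\{|\Im\theta-b_j|\le\tfrac\pi{12}\},\qquad S_j=\{b_{j-1}\le\Im\theta\le b_{j+1}\},
\]
and the smallest strip $I_j$ that contains both $B_j$ and $\{|\Im\theta-\beta_j|\le\pi/24\}$. On $I_j$ we have $|\Im\theta-\beta_j|\le\pi/4$, so $Z_je^\theta$ lies in the sector $|\arg\zeta|\le\pi/4$. We write $x=\Re\theta$ and $\rho=11/12$.

\begin{proposition}\label{prop:iter}
For the data of any point of $\CC^2$, the following hold.
\begin{enumerate}
\item[(i)] The functions $L_j^{(n)}$ are bounded and holomorphic on $I_j$, and converge uniformly there to $L_j=\Lambda(Z_je^\theta+\sigma w_j)$. Here $w_j=\sum_{l=j+1}^{j+N-1}\cC_{\beta_l}L_l$ is the uniform limit of $w_j^{(n)}$ on $I_j$, on $S_j$ and on $\beta_{j-1}\le\Im\theta\le\beta_{j+1}$. It is jointly continuous in $\theta$ and the data.
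\item[(ii)] On $\RR+ib_j$, the values of $\sigma w_j$ lie in a compact subset of $\operatorname{int}\Omega$.
\item[(iii)] Let $F_j$ be continuous functions on $\RR+ib_j$ with $F_{j+N}(\theta+i\pi)=F_j(\theta)$, $|F_j-c|\le r$ and
\[
F_j=\Lambda\Bigl(Z_je^\theta+\sigma\sum_{l=j+1}^{j+N-1}\cC_{b_l}F_l\Bigr).
\]
Then $F_j=L_j$.
\item[(iv)] The inequality in \eqref{rate} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: contraction on the strips $B_j$.} Consider families $(F_j)$, continuous on $B_j$ and holomorphic inside, with $F_{j+N}(\theta+i\pi)=F_j(\theta)$ and $|F_j-c|\le r$. They form a complete metric space in the supremum norm. Put $W_j=\sum_{l=j+1}^{j+N-1}\cC_{b_l}F_l$. When $\Im\theta=b_j+\tau$ with $|\tau|\le\pi/12$, integrate each $F_l$ along $\RR+i(b_l+\tau)$. By \eqref{gaps} and \eqref{norms},
\[
\bigl|W_j-\tfrac{N-1}2c\bigr|\le\kappa_Nr\quad\text{on }B_j,\qquad \kappa_2=0.54,\quad\kappa_3=\tfrac{11}8 .
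\]
By \eqref{discs}, $\sigma W_j$ lies in a compact subset of $\operatorname{int}\Omega$, and so $Z_je^\theta+\sigma W_j\in\Omega$. By Lemma~\ref{lem:Lambda}, the map $(F_j)\mapsto(\Lambda(Z_je^\theta+\sigma W_j))$ preserves our space and has Lipschitz constant at most $\frac23\kappa_N\le\rho$.

For the moment, let $L_j^{(n)}$ denote the iterates of this map, starting from $\Lambda(Z_je^\theta)$, and let $L_j$ be its fixed point. Let $w_j^{(n+1)}$ and $w_j$ be the corresponding sums $W_j$. Then
\[
d_n:=\max_j\sup_{B_j}|L_j-L_j^{(n)}|\le2r\rho^n .
\]
This gives (ii). The same contraction estimate, used on the contours $\tau=0$ alone, gives (iii).

\emph{Step 2: extension to $I_j$.} Suppose $b_{j-1}-\frac\pi{24}\le\Im\theta\le b_{j+1}+\frac\pi{24}$. This strip contains $S_j$ and $I_j$. For $j<l<j+N$ we have $b_l-\Im\theta\in[-\frac\pi{24},\frac{25\pi}{24}]$. So $B_l$ contains a contour for which $\alpha\in[\frac\pi{24},\frac{23\pi}{24}]$. By \eqref{norms},
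\[
\bigl|w_j^{(n+1)}-\tfrac{N-1}2c\bigr|\le\tfrac98(N-1)r,\qquad |w_j-w_j^{(n+1)}|\le\tfrac94d_n .
\]
By \eqref{discs}, $Z_je^\theta+\sigma w_j^{(n)}\in\Omega'$ on $I_j$ for all $n\ge0$. Lemma~\ref{lem:Lambda} shows that $L_j^{(n)}$ and $L_j$ extend to bounded holomorphic functions on $I_j$, and that there
\begin{equation}\label{onI}
|L_j-L_j^{(0)}|\le|w_j|\le2,\qquad |L_j-L_j^{(n+1)}|\le\tfrac94d_n .
\end{equation}
The contour $\RR+ib_l$ can now be moved to $\RR+i\beta_l$ inside $I_l$. By induction, our iterates are therefore those of \eqref{iter}.

If $\beta_{j-1}\le\Im\theta\le\beta_{j+1}$, then $\beta_l-\Im\theta\in[0,\pi]$, and $I_l$ again contains a contour with $\alpha\in[\frac\pi{24},\frac{23\pi}{24}]$. From \eqref{onI} we get, for such $\theta$,
\[
|w_j-w_j^{(1)}|\le\tfrac92,\qquad |w_j-w_j^{(n)}|\le\bigl(\tfrac94\bigr)^2\,2r\rho^{n-2}\le8\rho^n\quad(n\ge2).
\]
Each iterate is jointly continuous in $\theta$ and the data, by dominated convergence on the contours just used. The convergence is uniform in both, so (i) follows. We have also proved the bound $8\rho^n$ in \eqref{rate}.

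\emph{Step 3: the factor $\varepsilon$.} Put $L_j^{(-1)}=0$ and $\Delta_j^{(n)}=L_j-L_j^{(n)}$, so that $w_j-w_j^{(n)}=\sum_l\cC_{\beta_l}\Delta_l^{(n-1)}$ for $n\ge0$. The exponential bounds of Lemma~\ref{lem:Lambda} and Step 2 give
\begin{equation}\label{decay}
|\Delta_j^{(n)}|\le C\rho^ne^{-m_je^x/2}\quad\text{on }I_j,\qquad n\ge-1 .
\end{equation}
We claim that for $n\ge0$ and $|\Im\theta-\beta_j|\le\pi/48$,
\begin{equation}\label{better}
|\Delta_j^{(n)}|\le C\rho^n\,\frac{e^{-me^x/4}}{1+Me^x}.
\end{equation}
If $m_j\ge M/2$, this follows from \eqref{decay}. If $m_j<M/2$, then $m_l\ge M/2$ for $j<l<j+N$; for $N=3$ this is the triangle inequality. Choose contours in $I_l$ with $\alpha\in[\frac\pi{48},\frac{47\pi}{48}]$, so that $|K_\alpha(x)|\le Ce^{-|x|}$. By \eqref{decay},
\[
|w_j-w_j^{(n)}|\le C\rho^n\int_\RR e^{-|x-x'|}e^{-Me^{x'}/4}\,dx'\le\frac{C\rho^n}{1+Me^x}.
\]
Together with $|\Lambda'(\zeta)|\le2e^{-\Re\zeta}$, this proves \eqref{better}.

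Now evaluate at $\theta=0$, using contours within $\pi/48$ of $\RR+i\beta_l$ and substituting $t=e^x$. For $j=0,1$,
\[
|w_j(0)-w_j^{(n+1)}(0)|\le C\rho^n\int_0^\infty\frac{e^{-mt/4}\,dt}{(1+t^2)(1+Mt)} .
\]
Let $t_0=1/(1+m)$. By \eqref{eps}, the part $t\le t_0$ of the integral is at most $\varepsilon$. The rest is at most $\min\{\pi/2,4/m\}/(1+Mt_0)\le6t_0/(1+Mt_0)\le6\varepsilon$. This proves (iv).
\end{proof}

\subsection{Identification of the limit}

In this subsection $(p,H)$ is regular. When it varies, we continue the labels $j$ by continuity and drop the normalization $\beta_0\le0<\beta_1$. Define the entire functions
\[
Y_j(\theta)=T_{k_j}\bigl(e^{4\theta/5}p,e^{6\theta/5}H\bigr).
\]
Since $k_{j\pm1}=k_j\pm2\sigma$ and $k_{j+N}=k_j+1$, the relations \eqref{sym} give
\begin{equation}\label{Ysys}
Y_{j-1}Y_{j+1}=1+Y_j,\qquad Y_{j+N}(\theta+i\pi)=Y_j(\theta),\qquad Y_j\to\varphi\ \text{ as }x\to-\infty .
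\end{equation}

\begin{lemma}\label{lem:wkb}
As $x\to+\infty$,
\[
Y_j(\theta)=\exp(\sigma Z_je^\theta)\bigl(1+O(e^{-x})\bigr),
\]
uniformly in closed substrips of $\beta_{j-1}-\frac\pi2<\Im\theta<\beta_{j+1}+\frac\pi2$, and locally uniformly in $(p,H)$. Moreover $Z_{j-1}+Z_{j+1}=(N-2)Z_j$.
\end{lemma}

\begin{proof}
Take $\beta\in(\beta_{j-1},\beta_{j+1})$ and a line $\Gamma$ as in Lemma~\ref{lem:geom}(ii). It suffices to treat $|\Im\theta-\beta|\le\frac\pi2-\delta$ for fixed $\delta>0$. After replacing $(p,H)$ by $(e^{4i\beta/5}p,e^{6i\beta/5}H)$ and using \eqref{sym}, we may assume $\beta=0$ and $k_j=0$. The substitution $\lambda\mapsto e^{2\theta/5}\lambda$ turns the equation with parameters $(e^{4\theta/5}p,e^{6\theta/5}H)$ into $\psi''=e^{2\theta}Q\psi$. Up to a common factor, it turns the canonical solutions into $\psi_k\sim\lambda^{-3/4}\exp(-(-1)^ke^\theta S)$.

Orient $\Gamma$ from the direction $-2\pi/5$ to the direction $2\pi/5$. Let $q$ be the branch of $Q^{1/4}$ on $\Gamma$ with $q\sim\sqrt2\lambda^{3/4}$ at the final end. The side of $\Gamma$ that contains the direction $0$ contains exactly one zero (Appendix~\ref{app:geom}). Hence $q\sim i\sqrt2\lambda^{3/4}$ at the initial end. Define $z$ by $dz=-q^2d\lambda$ and $z=S+o(1)$ at the initial end. Then $dz>0$ along $\Gamma$, and $z=-S+\ell_j+o(1)$ at the final end, with a constant $\ell_j$. Close $\Gamma$ by a large arc on its other side. Since $S$ changes sign after a full turn, $\ell_j$ is the integral of $dz$ around $e_j$. Thus $\ell_j=\pm Z_j$.

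The function $\Re(e^\theta z)$ increases along $\Gamma$, and $\int_\Gamma|q^{-1}(q^{-1})''|\,|d\lambda|$ is finite. On the same curve $\Gamma$, both facts persist uniformly for nearby $(p,H)$. The Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{Olver} then gives, at a fixed point of $\Gamma$,
\[
\psi_{-1}=i\sqrt2\,q^{-1}e^{e^\theta z}\bigl(1+O(e^{-x})\bigr),\qquad
\psi_1=\sqrt2\,q^{-1}e^{e^\theta(\ell_j-z)}\bigl(1+O(e^{-x})\bigr),
\]
and the corresponding formulas for the derivatives. So the Wronskian $W(\psi_{-1},\psi_1)$ equals $4ie^\theta e^{\ell_je^\theta}(1+O(e^{-x}))$, while $W(\psi_{-1},\psi_0)=-4e^\theta$. Their quotient is $s_0$. Hence $Y_j=e^{\ell_je^\theta}(1+O(e^{-x}))$. The sign in $\ell_j=\pm Z_j$ does not depend on $\beta$, because the estimates overlap.

To find this sign, use $Y_{j-1}Y_{j+1}=1+Y_j$ on $\RR+i\beta_j$. If $\ell_j=-Z_j$, then $\ell_{j-1}+\ell_{j+1}=0$. This is impossible for $N=3$, where $Z_{j-1}$ and $Z_{j+1}$ are not parallel. If $\ell_j=Z_j$, then $\ell_{j-1}+\ell_{j+1}=\ell_j$. This is impossible for $N=2$, where $Z_{j\pm1}$ are parallel to each other but not to $Z_j$. Both assertions follow.
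\end{proof}

Call a regular point \emph{good} if $Y_j=\exp(\sigma Z_je^\theta+w_j)$ on $S_j$ for all $j$.

\begin{lemma}\label{lem:cauchy}
Suppose that each $Y_j$ has no zeros in $S_j$. Let $v_j$ be the branch of $\log(Y_je^{-\sigma Z_je^\theta})$ on $S_j$ that tends to $0$ as $x\to+\infty$. Suppose that, for each $j$, the function $\zeta_j=Z_je^\theta+\sigma v_j$ takes values in $\Omega\cup\RR$ on $\RR+ib_j$. Then
\begin{equation}\label{rep}
v_j=\sum_{l=j+1}^{j+N-1}\cC_{b_l}\Lambda(\zeta_l)\quad\text{inside }S_j .
\end{equation}
If moreover $\sigma v_j\in\Omega$ on $\RR+ib_j$ for each $j$, then the point is good.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:wkb} applies on $S_j$, because $|b_l-\beta_l|\le\pi/6$. Together with \eqref{Ysys} it shows that $v_j$ is well defined and bounded, and that $v_{j+N}(\theta+i\pi)=v_j(\theta)$. On $\RR+ib_j$ we have $1+Y_j=Y_j^{N-2}e^{\Lambda(\zeta_j)}$, and hence
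\begin{equation}\label{jump}
v_{j-1}+v_{j+1}-(N-2)v_j=\Lambda(\zeta_j).
\end{equation}
There is no multiple of $2\pi i$ here, since both sides are continuous and vanish at $+\infty$.

Apply the residue theorem to $v_j(\theta')/\sinh(\theta-\theta')$ on $S_j$, and translate the lower edge by $i\pi$. This gives
\[
v_j=\cC_{b_{j+1}}v_j+\cC_{b_{j+N-1}}v_{j+N}.
\]
For $N=2$ this is \eqref{rep}, by \eqref{jump}. For $N=3$, add the identity
\[
0=(\cC_{b_{j+2}}-\cC_{b_{j+1}})(v_{j+1}-v_{j+2}),
\]
which follows from Cauchy's theorem, and use \eqref{jump} on both contours.

Under the last hypothesis $\zeta_j\in\Omega$, so $F_j=\Lambda(\zeta_j)$ satisfies the assumptions of Proposition~\ref{prop:iter}(iii). Thus $F_j=L_j$, and $v_j=w_j$ by \eqref{rep}.
\end{proof}

The starting points for the continuity argument come from a standard use of Green's identity.

\begin{lemma}\label{lem:green}
We have $T_0(p,H)>0$ for real $p$ and $H\ge0$. For $t>0$ and $|\eta|\le2\pi/5$, we have $T_0(-te^{i\eta},0)\ne0$ and $T_0(0,te^{i\eta})\ne0$.
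\end{lemma}

\begin{proof}
If $T_0=0$, then $\psi=\psi_1=\psi_{-1}$ decays on each ray $\lambda=ue^{i\chi}$ with $\pi/5<|\chi|<3\pi/5$. Integration by parts gives
\[
-\overline{\psi(0)}\,\psi'(0)=\int_0^\infty\bigl(e^{-i\chi}|\psi'|^2+e^{i\chi}Q|\psi|^2\bigr)\,du .
\]
For real $p$ and $H\ge0$, the imaginary part of the right side is negative at $\chi=\pi/2$ and positive at $\chi=-\pi/2$. This is a contradiction. So the real function $T_0$ has no zero in this half-plane, and $T_0(0,0)>0$.

In the other two cases take $\chi=\pm2\pi/5$ and multiply by $e^{-i\eta/2}$. The terms coming from $|\psi'|^2$ and from $4\lambda^3$ have argument $\mp2\pi/5-\eta/2$. The remaining term has argument $\mp\pi/5+\eta/2$ in the first case and $\mp3\pi/5+\eta/2$ in the second. Again the imaginary part is negative for the upper sign and positive for the lower sign.
\end{proof}

\textbf{Proof of Theorem~\ref{thm:exact}.} We first show that $(-1,0)$ and $(0,1)$ are good. At $(-1,0)$ the zeros are real and $N=2$. At $(0,1)$ the saddle connections form an equilateral triangle. Its side joining the nonreal zeros crosses the real axis orthogonally at a point where $Q<0$, and so has phase $0$. At both points $\beta_j=b_j=j\pi/N$, and $k_0=0$ by conjugation symmetry. By \eqref{sym}, $Y_j(\theta+i\beta_j)=Y_0(\theta)$.

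By Lemma~\ref{lem:green}, $Y_0$ is positive on $\RR$ and has no zeros for $|\Im\theta|\le\pi/N$. Thus \eqref{rep} holds, with $v_j$ real and $\Lambda(\zeta_j)>0$ on $\RR+ib_j$. Since $\Re K_\alpha>0$, we get $v_j\ge0$ there. For $N=3$ this gives $\sigma v_j\in\Omega$. For $N=2$, the supremum $v$ of $v_j$ on $\RR+ib_j$ satisfies $v\le\frac12\log(1+e^v)$. Hence $v\le\log\varphi<0.6$, and again $\sigma v_j\in\Omega$. By Lemma~\ref{lem:cauchy}, both points are good.

The good points form a closed subset of the regular set, by the continuity in Proposition~\ref{prop:iter}(i). They also form an open subset. Indeed, at a good point $Y_j$ has no zeros in $S_j$. Also $w_j\to0$ as $x\to+\infty$, by \eqref{decay} with $n=-1$, so $v_j=w_j$. The function $Y_je^{-\sigma Z_je^\theta}$ tends to $\varphi$ and to $1$ at the two ends of $S_j$, locally uniformly in $(p,H)$. At nearby points it therefore has no zeros in $S_j$, and its logarithm on $\RR+ib_j$ changes by a uniformly small amount. By Proposition~\ref{prop:iter}(ii), we still have $\sigma v_j\in\Omega$ there. So nearby points are good, by Lemma~\ref{lem:cauchy}.

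By Lemma~\ref{lem:geom}(iii), every regular point is good. Analytic continuation in $\theta$ gives \eqref{exact} on $\beta_{j-1}\le\Im\theta\le\beta_{j+1}$. At the remaining points of $\CC^2$, \eqref{exact} follows by continuity. For $j=0,1$ the strip contains $\theta=0$. The other assertions are in Proposition~\ref{prop:iter}. \qed

\subsection{The first iterate}

\textbf{Proof of Theorem~\ref{thm:gamma}.} Binet's second formula, combined with the duplication formula and an integration by parts, gives
\[
\log\cG(z)=\frac1\pi\int_0^\infty\frac{z}{z^2+t^2}\log\bigl(1+e^{-2\pi t}\bigr)\,dt,\qquad \Re z>0 .
\]
If $0<\beta_l<\pi$ and $m_l>0$, the substitution $2\pi t=Z_le^{\theta'}$ shows that
\[
\cC_{\beta_l}L_l^{(0)}(0)=\log\cG(iZ_l/2\pi).
\]
By continuity this also holds for $\beta_l\in\{0,\pi\}$ and for $m_l=0$. Thus \eqref{gamma} is the case $n=1$ of \eqref{rate}, with $R_j=w_j(0)-w_j^{(1)}(0)$.

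Now let $Q$ have three distinct real zeros, with $m_1=m\le m_0=M$. Then $N=2$, $\beta_j=j\pi/2$ and $k_0=0$. The kernel is $K_{\pi/2}(x)=1/(2\pi\cosh x)$. On $\RR+i\beta_j$ all iterates are real and nonnegative, and so $L_j\ge\log(1+e^{-m_je^x})$. Since $m_2=M$,
\[
w_1(x+i\tfrac\pi2)\ge\int_\RR\frac{\log(1+e^{-Me^{x'}})}{2\pi\cosh(x-x')}\,dx'\ge\frac1{C(1+Me^x)} .
\]
For the last inequality, keep only the range $x'\le\min\{x,-\log M\}$. By convexity of $\Lambda$ on $\RR$, we have $L_1-L_1^{(0)}\ge w_1/(1+e^{me^x})$ on $\RR+i\pi/2$. With $t=e^x$, therefore,
\[
R_0\ge\frac1C\int_0^\infty\frac{dt}{(1+t^2)(1+e^{mt})(1+Mt)}\ge\frac1{2(1+e)C}\int_0^{1/(1+m)}\frac{dt}{1+Mt}.
\]
The last integral is $\varepsilon$. \qed

\section{Discussions}\label{sec:disc}

Formulas \eqref{rate} and \eqref{others} give all five Stokes multipliers at every pole of every \PI\ solution. With Kapaev's formulas, they connect a real pole with negative infinity without any largeness assumption. We end with three remarks on what has and has not been proved.
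\begin{enumerate}
\item[(1)] The exact formula is the limit of an explicit iteration, not a finite expression in classical functions. The constants $8$ and $11/12$ were chosen so that the proof can be checked by hand, and we do not know the best ones.
\item[(2)] Expansions to all orders follow in every complex direction in which $Q$ has simple zeros. Put $\theta=\log\xi$ in \eqref{exact}, and use $1/\sinh u=2\sum_{n<K}e^{-(2n+1)u}+e^{-2Ku}/\sinh u$ together with \eqref{decay}. For $j=0,1$ and $K\ge0$ this gives
\[
\Bigl|w_j(\log\xi)-\sum_{n=0}^{K-1}\frac{\xi^{-2n-1}}{\pi i}\sum_{l=j+1}^{j+N-1}\int_{\RR+i\beta_l}e^{(2n+1)\theta}L_l(\theta)\,d\theta\Bigr|\le C\,(2K)!\Bigl(\frac2{m\xi}\Bigr)^{2K+1}.
\]
\item[(3)] We have not treated the connection problem between Cauchy data and negative infinity. There the linear equation has an additional apparent singularity, and the estimates of Section~\ref{sec:proof} do not apply as they stand.
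\end{enumerate}

\appendix

\section{Proof of Lemma \ref{lem:geom}}\label{app:geom}

We use the following standard facts \cite{Strebel}. The metric $|Q|^{1/2}|d\lambda|$ is complete, with cone angle $3\pi$ at a simple zero. A curve is a geodesic if and only if it is straight away from the zeros and makes angles at least $\pi$ on both sides at each zero. Any two points are joined by a unique geodesic, which is the shortest path. Two distinct lines of the same phase are disjoint. The asymptotic direction of an end of a line depends continuously on the line.

The argument principle, applied to $Q\,d\lambda^2$ along a line closed by a large arc, shows that a side containing $n$ zeros has opening $2\pi(n+1)/5$ at infinity. So a line that separates one zero from the other two has an index $k$, and the single zero is on the side that contains the direction $\frac25(k\pi-\beta)$.

\emph{Part (i).} The nearest-point projection onto the Euclidean convex hull of the zeros increases neither $|Q|$ nor Euclidean length. Hence geodesics between zeros stay in this hull, and the flat distances between the zeros are continuous on $\CC^2$. Their maximum $D$ is weighted homogeneous and vanishes only at the origin. So $D$ is comparable to $|p|^{5/4}+|H|^{5/6}$.

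Let the zeros be simple. If one of them lies on the geodesic between the other two, there are exactly two saddle connections. They make angles $\vartheta$ and $3\pi-\vartheta$ with $\pi\le\vartheta\le2\pi$, and the point is regular exactly when $\pi<\vartheta<2\pi$. Otherwise the three distances satisfy the strict triangle inequalities and there are three saddle connections. By uniqueness of geodesics they meet only at their ends. They bound a disc without zeros, which is therefore a Euclidean triangle. In both cases $D\le\max_jm_j\le2D$.

Saddle connections persist under small changes of $(p,H)$, so the regular set is open. The cycles around two of them form a homology basis of the elliptic curve $y^2=Q(\lambda)$. The two periods of $Q^{1/2}d\lambda$ are local coordinates, because their Jacobian is a nonzero constant by Legendre's relation. At a nonregular point with simple zeros the two periods have real ratio. Hence the regular set is dense.

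\emph{Part (ii).} For $N=3$, a line separates $e_j$ from the opposite vertex exactly when it crosses the interiors of the other two sides. For $N=2$, it separates $e_j$ from the third zero exactly when it crosses the interior of $e_{j+1}$ transversally. In both cases a straight arc that makes such a crossing extends to a line: by uniqueness of geodesics it cannot run into a zero. These lines form a connected family, whose phases fill $(\beta_{j-1},\beta_{j+1})$. So the index $k_j$ is constant on the family. The definition of the index gives $k_{j+N}=k_j+1$.

For $\beta\in(\beta_j,\beta_{j+1})$, take one line of phase $\beta$ for $j$ and one for $j+1$. They cut off different zeros, so they are disjoint. If their indices were equal, their one-zero sides would be nested and would contain the same zero. If their indices differed by $\pm1$, their ends would interlace and they would cross. Thus $k_{j+1}-k_j=\pm2$. The sum of $N$ consecutive differences is $1$ modulo $5$. This forces all of them to be $-2$ if $N=2$, and $+2$ if $N=3$.

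\emph{Part (iii).} Move $(Z_0,Z_1)$ within the set $\Im(Z_0/Z_1)>0$ to a pair with $Z_0/Z_1=e^{i\pi/N}$. As the periods are local coordinates, the path lifts to the regular set for a short time. Along the lift, $|Z_0|$, $|Z_1|$ and, for $N=3$, $m_2=|Z_1-Z_0|$ stay bounded and bounded away from zero. By part (i), $(p,H)$ stays bounded, and every limit point has simple zeros. The distances and the geodesics between the zeros converge. So a limit point has the same number of saddle connections, with pairwise nonparallel periods, and is regular. Hence the whole path lifts.

At the end of the path, the saddle connections form an equilateral triangle, or two equal segments that make the angle $3\pi/2$ on both sides. The flat plane is recovered from this figure by attaching half-strips along the edges and sectors at the vertices. So the rotation of order $N$ of the figure extends to an orientation-preserving isometry. This is a conformal automorphism of $\CC$ of order $N$ that permutes the zeros, and hence a rotation about their centroid $0$. Therefore $H=0$ if $N=2$, and $p=0$ if $N=3$. The sets $\{H=0,\ p\ne0\}$ and $\{p=0,\ H\ne0\}$ are connected and consist of regular points. \qed

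\section{Proof of Lemma \ref{lem:Lambda}}\label{app:ineq}

Write $\zeta=x+iy$; by symmetry assume $y\ge0$. We have $\Lambda'(\zeta)=-1/(1+e^\zeta)$.

\emph{The set $\Omega'$.} The number $1+e^{-\zeta}$ can lie in $(-\infty,0]$ only if $y\ge\pi$ and $x\le0$, which does not happen on $\Omega'$. Next,
\[
|1+e^\zeta|^2=1+e^x(e^x+2\cos y),
\]
and we claim that $e^x+2\cos y\ge0$. This is clear for $y\le\pi/2$. For $\pi/2\le y\le2.4$ we have $e^x+2\cos y\ge(1+x)+(\pi-2y)\ge\pi-0.67-y>0$. For $y\ge2.4$ we have $e^x\ge e^{0.73}>2$. Hence $|1+e^\zeta|\ge1$, and then $e^x\le|1+e^\zeta|+1\le2|1+e^\zeta|$. This proves the bounds for $\Lambda'$. Integration along a horizontal ray gives the bound for $\Lambda$.

\emph{The set $\Omega$.} We show that $e^\zeta$ lies outside the disc with diameter $[-5,\frac12]$. This means that
\begin{equation}\label{key}
f(x)+\tfrac92\cos y>0,\qquad f(x)=e^x-\tfrac52e^{-x}=\sqrt{10}\,\sinh\bigl(x-\tfrac12\log\tfrac52\bigr).
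\end{equation}
The function $f$ is increasing. So it suffices to prove that $g(y)=f(y-0.86)+\frac92\cos y$ is positive for $y\ge0.26$; for $y\le0.26$ the left side of \eqref{key} is at least $g(0.26)$.

Let $y_0=0.86+\frac12\log\frac52=1.318\ldots$. On $[0.26,y_0]$ the function $g$ is concave, with $g(0.26)=0.342\ldots>0$ and $g(y_0)>0$. On $[y_0,\pi/2]$ both terms of $g$ are nonnegative and they do not vanish together. For $y\ge\pi/2$ put $u=y-y_0>0$. Then $\cos y\ge\pi/2-y\ge\frac14-u$, and
\[
g(y)\ge3\Bigl(u+\frac{u^3}6\Bigr)+\frac92\Bigl(\frac14-u\Bigr)=\frac{(u-1)^2(u+2)}2+\frac18>0 .
\]
This proves \eqref{key}.

The disc with diameter $[-5,\frac12]$ contains $D(-1,\frac32)$, so $|\Lambda'|\le2/3$ on $\Omega$. Moreover $1+e^{-\zeta}$ lies in the disc with diameter $[\frac45,3]=[e^{c-r},e^{c+r}]$. That disc consists of the points $e^c(1+z)/(1-z)$ with $|z|\le\tanh(r/2)$. The Taylor coefficients of $\log\frac{1+z}{1-z}$ are nonnegative, so $|\Lambda-c|\le r$. \qed

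\end{document}
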